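\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Vb}{\overline{V}_{k,a_p}}
\newcommand{\Tb}{\overline{\Theta}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\unr}{\mathrm{u}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
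\DeclareMathOperator{\Gal}{Gal}

\title{Reductions of crystalline representations of Slope (2,3) by Taylor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textsc{Abstract}.
We give a short proof of the theorem of Nagel and Pande on the mod $p$ reductions of $2$-dimensional crystalline representations of $\Gal(\Qb_p/\Q_p)$ of slope between $2$ and $3$.
The Hecke relation, read as a Taylor formula, yields three generators of the reduced $\GL_2(\Q_p)$-lattice, and all cases follow from a few linear relations between their translates.
\end{abstract}

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Fix a prime $p \geq 5$.
Up to twist, an irreducible two-dimensional crystalline representation of $\Gal(\Qb_p/\Q_p)$ is given by a weight $k$ and an eigenvalue $a_p$.
How does its reduction mod $p$ depend on them?
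For large weights, this question has been approached one range of the \emph{slope} $v(a_p)$ at a time, by the method of \cite{Br2} and \cite{BG09}:
\begin{itemize}
  \item slopes in $(0,1)$ in \cite{BG09,BG13}, slope $1$ in \cite{BGR}, slopes in $(1,2)$ in \cite{BG}, and slope $2$ in \cite{GM};
  \item slopes in $(2,3)$, for most weights, by Nagel and Pande \cite{NP};
  \item higher slopes, under conditions on the weight, by Arsovski \cite{A1,A2} and by Bhattacharya, Ghate and Vangala \cite{BGV}.
\end{itemize}

The proof in \cite{NP} first determines a monomial submodule of $\Sym^{k-2}\Fb_p^2$, whose structure depends on the $p$-adic digits of the weight.
It then constructs, case by case, functions on the Bruhat--Tits tree that eliminate Jordan-H\"older factors.
The results of \cite{BGV}, which build on \cite{GV}, are obtained by the same two steps and include most, though not all, of the cases of \cite{NP}.
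Those of \cite{A2} concern, for these slopes, the weights $k \not\equiv 3,\ldots,7 \bmod (p-1)$.

This article proves the whole theorem of \cite{NP} without either step.

\subsection{Notation for Galois representations mod $p$}

Let $v$ be the valuation on $\Qb_p$ with $v(p)=1$, and $\m$ the maximal ideal of $\Zb_p$.
For $k \geq 2$ and $a_p$ in $\m$, let $V_{k,a_p}$ be the irreducible crystalline representation with Hodge--Tate weights $0,k-1$ attached to the polynomial $X^2-a_pX+p^{k-1}$, normalized as in \cite{BG09}.
Let $\Vb$ be its semisimplified reduction.

We write $\omega$ and $\omega_2$ for the fundamental characters of levels $1$ and $2$, and $\unr(\lambda)$ for the unramified character with value $\lambda$ at Frobenius.
If $p+1 \nmid n$, then $\ind(\omega_2^n)$ is the irreducible representation with determinant $\omega^n$ on which inertia acts by $\omega_2^n \oplus \omega_2^{pn}$.
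It depends only on $n \bmod (p^2-1)$, and $\ind(\omega_2^{n}) \cong \ind(\omega_2^{pn})$.

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
Let $p \geq 5$, $r := k-2 \geq 3p+2$ and $2<v(a_p)<3$.
Let $a$ in $\{3,\ldots,p+1\}$ be congruent to $r \bmod (p-1)$, and put $t := v(r-a)$.
If $a=5$ and $v(a_p)=5/2$, assume that
\begin{equation}\tag{H}\label{H}
  v\Big(a_p^2-\tbinom{r-2}{3}\tbinom{r-3}{2}p^5\Big)=5.
\end{equation}
Then
\[
\Vb \cong
\begin{cases}
 \ind(\omega_2^{a+1}) & \text{for } a=3,\ r \not\equiv 0,1,2 \bmod p,\\
 \ind(\omega_2^{a+p}) & \text{for } a=3,\ r \equiv 0 \bmod p,\\
 \ind(\omega_2^{a+p}) & \text{for } a=4,\ r \not\equiv 1,2,3,4 \bmod p,\\
 \ind(\omega_2^{a+2p-1}) & \text{for } a=4,\ r \equiv 1 \bmod p,\\
 \ind(\omega_2^{a+1}) & \text{for } a=4,\ r \equiv 4 \bmod p,\\
 \ind(\omega_2^{a+2p-1}) & \text{for } 5 \leq a \leq p,\ r \not\equiv a,a-1 \bmod p,\\
 \ind(\omega_2^{a+p}) & \text{for } 5 \leq a \leq p,\ r \equiv a-1 \bmod p,\\
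 \ind(\omega_2^{a+p}) & \text{for } 5 \leq a \leq p-1,\ t=1,\\
 \ind(\omega_2^{a+1}) & \text{for } 5 \leq a \leq p-1,\ t \geq 2,\\
 \ind(\omega_2^{a+p}) & \text{for } a=p,\ t=1,2,\\
 \unr(\sqrt{-1})\omega \oplus \unr(-\sqrt{-1})\omega & \text{for } a=p,\ t \geq 3,\\
 \ind(\omega_2^{a+2p-1}) & \text{for } a=p+1,\ r \not\equiv 0,1 \bmod p.
\end{cases}
\]
\end{theorem}

This contains all fourteen cases of \cite[Theorem 0.1]{NP}, three of which are merged in the sixth line.
Indeed, \eqref{H} holds automatically for $r \equiv 2,3,4 \bmod p$.
For $r \equiv 5 \bmod p$ it is the hypothesis $v(a_p^2-p^5)=5$ of \cite{NP}, and for the other classes \cite{NP} excludes $a=5$, $v(a_p)=5/2$ altogether.
The form \eqref{H} of the hypothesis is taken from \cite[Theorem 1.1]{BGV} and goes back to the zig-zag conjecture \cite{Gh}.

The notation and hypotheses of Theorem~\ref{thm:main} are in force throughout.

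\subsection{Outline}

As in the works above, $\Vb$ is read off from the reduction $\Tb$ of a lattice $\Theta$ in a representation of $\GL_2(\Q_p)$.
What this requires from the local Langlands correspondence is Fact~\ref{fact:LL}, which is also the starting point of \cite{NP}.
It is the only result we quote.

In Section~\ref{sec:gen} we rescale the monomials by $p^i/a_p$ to obtain elements $y_i$ of $\Theta$.
The Hecke relation then expresses the class of any polynomial through translates of the $y_i$, the coefficients being its Taylor coefficients at $p+1$ points.
Hence $y_0,y_1,y_2$ generate $\Tb$ and define a filtration of it in three steps.

In Section~\ref{sec:rel} we observe that the class of $X^{r-n}Y^n$ is, up to two boundary terms, a \emph{polynomial in the exponent $n$} on each congruence class mod $(p-1)$.
In $\Tb$ this polynomial has degree at most $2$.
Averaging over roots of unity gives linear relations between its values.

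Section~\ref{sec:elim} uses these relations to eliminate Jordan-H\"older factors, in a few lines each.
Section~\ref{sec:sep} treats the two cases in which the remaining factor has dimension $p-1$.

Several ingredients are borrowed.
The filtration is the $\theta$-filtration of \cite{Gl}, used for this problem in \cite{BG09,BG,NP}, and Lemma~\ref{lem:size} is a quantitative form of \cite[Remark 4.4]{BG09}.
The $y_i$ are counterparts of the functions $z^i 1_{p\Z_p}$ in the model of \cite{BB}; Chitrao and Ghate \cite{CG} compute with such functions in the semistable case.
The closest method is that of Arsovski \cite{A1,A2}, who calculates modulo the image of $T-a_p$ with error terms and uses the binomial combinations of monomials with which the proof of Proposition~\ref{prop:master} begins.
What we add is to evaluate these combinations directly on the generators $y_i$, in one formula that covers all classes of $r$.

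\section{Groundwork}

\subsection{The local Langlands correspondence}

Let $G=\GL_2(\Q_p)$, $K=\GL_2(\Z_p)$, and let $Z$ be the center of $G$.
The group $KZ$ acts on the space $\Sym^r$ of forms of degree $r$ in $X,Y$: an element $g$ of $K$ by $(gP)(X,Y)=P((X,Y)g)$, and $p \in Z$ trivially.
We often write a form $P$ as the polynomial $P(1,z)$ of degree at most $r$.
Put $V_s=\Sym^s\Fb_p^2$, which is irreducible for $s \leq p-1$, and let $\D$ be the determinant of $K$ mod $p$.

Let $\Lambda=\{\lambda \in \Z_p : \lambda^p=\lambda\}$ and
\[
  w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
  \beta=\begin{pmatrix}0&1\\p&0\end{pmatrix},\quad
  \kappa_\lambda=\begin{pmatrix}-\lambda&1\\1&0\end{pmatrix},\quad
  U=\sum_{\lambda\in\Lambda}\kappa_\lambda\beta \in \Z[G].
\]
Note that $\kappa_0=w$ and $\beta^2=p$.
Since $\kappa_\lambda\beta=\left(\begin{smallmatrix}p&-\lambda\\0&1\end{smallmatrix}\right)$ and $\beta w=\left(\begin{smallmatrix}1&0\\0&p\end{smallmatrix}\right)$, the usual Hecke operator on the compact induction $\ind_{KZ}^G\Sym^r$ is
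\begin{equation}\label{eq:T}
  T[g,P]=\sum_{\lambda\in\Lambda}[g\kappa_\lambda\beta,\,P(X,\lambda X+pY)]+[g\beta w,\,P(pX,Y)].
\end{equation}
The same formula defines $T$ on $\ind_{KZ}^G(V_s\otimes\D^n)$.
For $s>0$ it gives $T[1,X^s]=U[1,X^s]$ and so, $T$ being $G$-linear, $T^2[1,X^s]=U^2[1,X^s]$.

Let $\Theta$ be the image of $\ind_{KZ}^G\Sym^r\Zb_p^2$ in $\Pi=\ind_{KZ}^G\Sym^r\Qb_p^2/(T-a_p)$, and put $\Tb=\Theta/\m\Theta$.
By \cite{BB,Be}, the representation $\Tb$ is nonzero of finite length, and its semisimplification corresponds to $\Vb$ under Breuil's mod $p$ correspondence.
See \cite[\S2]{BG09}, whose standing hypothesis holds because the valuations of the roots of $X^2-a_pX+p^{k-1}$ differ by more than $1$.
We use this as follows.

\begin{fact}\label{fact:LL}
Let $0 \leq s \leq p-1$ and let $\ind_{KZ}^G(V_s\otimes\D^n)\to\Tb$ be a $G$-linear surjection.
\begin{enumerate}
  \item If $s \neq p-2$, or if the surjection kills the image of $T$, then $\Vb\cong\ind(\omega_2^{s+1+n(p+1)})$.
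  \item If $s=p-2$ and the surjection kills the image of $T^2+1$, then $\Vb\cong\unr(\sqrt{-1})\omega^n\oplus\unr(-\sqrt{-1})\omega^n$.
\end{enumerate}
\end{fact}

For $s \neq p-2$ this is \cite[Proposition 3.3]{BG09}.
In the other two cases $\Tb$ has the irreducible quotient $\ind_{KZ}^G(V_{p-2}\otimes\D^n)/(T-\lambda)$, with $\lambda=0$ respectively $\lambda^2=-1$.
By \cite[Theorem 2.2]{BG09} and the classification recalled before it, this factor occurs only for the stated $\Vb$.

\subsection{Homogeneous functions}

For $1 \leq b \leq p-1$, let $I_b$ be the $K$-module of functions $\F_p^2\setminus\{0\}\to\Fb_p$ that are homogeneous of degree $b$.
It has dimension $p+1$ and contains $V_b$.
Let $h_\infty$ in $I_b$ have value $1$ at $(0,1)$ and value $0$ at all $(1,\lambda)$.
The following is classical; compare \cite[Lemma 3.2]{AS}.

\begin{lemma}\label{lem:Ib}
There is an isomorphism $I_b/V_b\cong V_{p-1-b}\otimes\D^b$ that sends $h_\infty$ to $-X^{p-1-b}$.
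\end{lemma}
\begin{proof}
The map $h\mapsto\sum_{(x,y)\neq0}h(x,y)(yX-xY)^{p-1-b}$ to $V_{p-1-b}\otimes\D^b$ is $K$-linear.
It sends $h_\infty$ to $-X^{p-1-b}$, so it is onto.
It kills $V_b$, since a form of degree $p-1$ sums to zero over $\F_p^2$.
Now compare dimensions.
\end{proof}

\subsection{A combinatorial Lemma}

Put $S(R,c)=\sum_{n\equiv c \bmod (p-1)}\binom{R}{n}$.
The next congruences and their proof are known (\cite[Lemma 2.5]{BG}, \cite[\S2.1]{BGV}).

\begin{lemma}\label{lem:S}
Let $R \geq A \geq 1$ and $R\equiv A \bmod (p-1)$.
Then $S(R,c)-S(A,c)\in p(R-A)\Z_p$.
If $A \leq p-1$, then
\[
  S(R,0)-S(A,0)\equiv p(A-R)/A \mod p^2(R-A)\Z_p.
\]
\end{lemma}
\begin{proof}
Write $R=A+m(p-1)$.
We have $(p-1)S(R,c)=\sum\lambda^{-c}(1+\lambda)^R$, summed over $\lambda\neq0,-1$ in $\Lambda$.
Each $u=(1+\lambda)^{p-1}$ lies in $1+p\Z_p$, so $u^m-1\equiv m(u-1) \bmod p^2m\Z_p$.
This gives the first claim, and also
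\[
  S(R,0)-S(A,0)\equiv m\big(S(A+p-1,0)-S(A,0)\big) \mod p^2m\Z_p.
\]
For $A \leq p-1$ the bracket is $\binom{A+p-1}{A}=p(p+1)\cdots(p+A-1)/A!\equiv p/A \bmod p^2$.
Finally, $m\equiv A-R \bmod pm$.
\end{proof}

\section{The generators of $\Theta$}\label{sec:gen}

Let $[P]$ denote the image of $[1,P]$ in $\Pi$.
For $0 \leq i \leq r$ put
\[
  x_i=[z^i],\qquad y_i=\frac{p^i}{a_p}\,\beta x_i,\qquad
  s_i=\sum_{\lambda\in\Lambda}\kappa_\lambda y_i=U\beta y_i=\frac{p^i}{a_p}\,Ux_i .
\]
We have $wx_i=x_{r-i}$ and $\kappa_\lambda x_i=[(z-\lambda)^{r-i}]$.
For $x,y$ in $\Theta$ we write $x\approx y$ if $x-y\in\m\Theta$.
As $\Theta$ lies in a $\Qb_p$-vector space, nonzero scalars can be cancelled: $cx\in c\,\m\Theta$ implies $x\approx0$.

\subsection{The Taylor formula}

For $\lambda$ in $\Lambda$, let $P_i(\lambda)$ be the coefficient of $(z-\lambda)^i$ in the expansion of $P$ at $\lambda$.
Let $P_i(\infty)$ be the coefficient of $z^{r-i}$.
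Dividing \eqref{eq:T} by $a_p$, we obtain
\begin{equation}\label{eq:taylor}
  [P]=\sum_{i=0}^r\Big(P_i(\infty)\,y_i+\sum_{\lambda\in\Lambda}P_i(\lambda)\,\kappa_\lambda y_i\Big).
\end{equation}
Let $\Theta_i$ be the $\Zb_p[G]$-module generated by the $y_n$ with $n \geq i$.

\begin{lemma}\label{lem:size}
We have $\Theta_0=\Theta$, and $y_i\in i!\,\Theta$ for all $i$.
Moreover
\[
  x_i,\,x_{r-i}\in\frac{a_p}{p^i}\Theta\subseteq p^{2-i}\m\Theta\quad(i \leq 2),
  \qquad
  \Theta_i\subseteq\frac{p^i}{a_p}\Theta\subseteq p^{i-3}\m\Theta\quad(i \geq 3).
\]
\end{lemma}
\begin{proof}
For $i \geq 3$ the claims on $y_i$ and $\Theta_i$ follow from the definition, as $v(i!) \leq \lfloor i/4\rfloor \leq i-3$.

The numbers $P_i(\lambda)$, for $i \leq 2$ and $\lambda\in\Lambda\cup\{\infty\}$, can be prescribed freely in $\Z_p$ with $P$ integral.
To do so, choose the three top coefficients, and then add a polynomial of degree at most $3p-1 \leq r-3$ given by the Chinese remainder theorem.
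For $j \leq 2$, prescribe $P_j(\infty)=1$ and all others $0$.
Then \eqref{eq:taylor} gives $y_j\in[P]+\Theta_3\subseteq\Theta$.
Now \eqref{eq:taylor} shows $\Theta_0=\Theta$, and $x_i=(a_p/p^i)\beta y_i$ gives the remaining claim.
\end{proof}

We use these estimates from now on without reference.

\subsection{The filtration of $\Tb$}

Let $F_j$ be the image of $\Theta_j$ in $\Tb$, so that
\[
  \Tb=F_0\supseteq F_1\supseteq F_2\supseteq F_3=0,
\]
and $y_j$ generates $F_j/F_{j+1}$ over $G$.
We say that an element of $\Theta$ lies in $F_j$ if its image does.

\begin{proposition}\label{prop:crit}
Let $0 \leq j \leq 2$, and let $b$ in $\{1,\ldots,p-1\}$ be congruent to $r-2j \bmod (p-1)$.
\begin{enumerate}
  \item There is a $K$-linear map $I_b\otimes\D^j\to F_j/F_{j+1}$ with $h_\infty\mapsto(-1)^jy_j$ and $X^b\mapsto s_j$.
  \item Suppose that $F_j=\Tb$, $F_{j+1}=0$ and $s_j\approx0$.
  If $b=1$, suppose also that $Uy_j\approx0$.
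  Then $\Vb\cong\ind(\omega_2^{b+1+j(p+1)})$.
\end{enumerate}
\end{proposition}
\begin{proof}
The group $K$ acts on $\theta=X^pY-XY^p\in V_{p+1}$ by $\D$, and $\theta(1,z)=(z-\lambda)-(z-\lambda)^p$ for every $\lambda$ in $\F_p$.
For $Q$ in $V_{r-j(p+1)}$, formula \eqref{eq:taylor} therefore gives
\[
  [\theta^jQ]\equiv(-1)^jQ(0,1)\,y_j+\sum_{\lambda}Q(1,\lambda)\,\kappa_\lambda y_j \mod F_{j+1}.
\]
The right-hand side depends only on the function in $I_b$ defined by $Q$.
Every function arises in this way, because $\deg Q \geq p$.
This proves (i).

In (ii) this map kills $V_b\otimes\D^j$.
Lemma~\ref{lem:Ib} and Frobenius reciprocity give a surjection
\[
  \ind_{KZ}^G(V_{p-1-b}\otimes\D^{b+j})\to\Tb,\qquad[1,X^{p-1-b}]\mapsto\pm y_j.
\]
If $b=1$, it kills $T[1,X^{p-2}]$ and hence the image of $T$.
Fact~\ref{fact:LL}(i) gives the exponent $p(b+1)+j(p+1)$, whose product with $p$ is $b+1+j(p+1) \bmod (p^2-1)$.
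\end{proof}

\section{The relations in $\Theta$}\label{sec:rel}

\subsection{Interpolation of the monomials}

For integers $j$ and $n$ put
\[
  f_{j,i}=\sum_{\lambda\in\Lambda\setminus\{0\}}\lambda^{r-j-i}\,w\kappa_\lambda y_i\in\Theta_i
  \qquad\text{and}\qquad
  \phi_j(n)=\sum_{i=0}^r\binom{r-n}{i}f_{j,i}.
\]
Because $y_i\in i!\,\Theta$, the function $\phi_j$ is a polynomial in $n$ with coefficients in $\Theta$.
In particular $\phi_j(n)-\phi_j(n')\in(n-n')\Theta$.
Modulo $F_{m+1}$ it has degree at most $m$.
Applying \eqref{eq:taylor} to $z^{r-n}$, and then $w$, we find
\begin{equation}\label{eq:int}
  x_n=wy_n+\phi_j(n)+y_{r-n}\qquad\text{for } 0 \leq n \leq r,\ n\equiv j \bmod (p-1).
\end{equation}

\begin{lemma}\label{lem:values}
We have $\phi_j(j)\approx-wy_j$ for $j=0,1,2$, and
\[
  s_0\approx0,\qquad s_1\approx-x_p\approx-\phi_1(0),\qquad s_2\approx\phi_2(0)-2\phi_2(1).
\]
\end{lemma}
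\begin{proof}
The first claim is \eqref{eq:int} for $n=j$.
By \eqref{eq:taylor}, $s_j\approx[(z-z^p)^j]$.
Expand this, using $x_0\approx x_1\approx x_2\approx0$ and \eqref{eq:int} for $n=p,\,p+1,\,2p$.
\end{proof}

\begin{lemma}\label{lem:gamma}
Let $t \geq 1$ and $\gamma=a_p-p^a/a_p$.
Then $v(\gamma)=\min\{v(a_p),\,a-v(a_p)\}<3$.
For $0 \leq j \leq \min\{2,a-3\}$,
\[
  x_{a-j}\approx-y_j\qquad\text{and}\qquad p^j\beta(x_j+y_{a-j})\in\gamma\,(y_j+\m\Theta).
\]
\end{lemma}
\begin{proof}
The two terms of $\gamma$ have different valuations unless $a=5$ and $v(a_p)=5/2$.
In that case \eqref{H} applies, with both binomial coefficients congruent to $1 \bmod p$.
By \eqref{eq:int},
\[
  x_{a-j}\approx\phi_{a-j}(a-j)\approx\phi_{a-j}(r-j)\approx x_{r-j}-y_j\approx-y_j.
\]
It remains to note that $p^j\beta(x_j+y_{a-j})=a_py_j+(p^a/a_p)x_{a-j}$.
\end{proof}

\subsection{Averages over roots of unity}

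\begin{proposition}\label{prop:master}
Let $0 \leq l \leq j \leq 2$, and let $e$ in $\{j+1,\ldots,j+p-1\}$ be congruent to $r \bmod (p-1)$.
Put $R=r-l$, $A=e-l$, $c=j-l$, and $\delta_i=S(R-i,c)-S(A-i,c)$ for $0 \leq i<A$.
Then
\[
  \binom{R}{c}x_j+\sum_{m=1}^{c}\binom{e-r}{m}\binom{R}{c-m}\phi_j(j-m)+\binom{R}{e-j}y_{e-j}
  +\sum_{i<A}\binom{R}{i}\delta_if_{j,i}
\]
lies in $M:=(a_p/p^l)\Theta+\sum_{i \geq A}\binom{R}{i}\Theta_i$.
\end{proposition}
\begin{proof}
Let $n$ run over the integers in $[l,r]$ congruent to $j \bmod (p-1)$.
The element
\[
  \sum_n\binom{R}{n-l}x_n=\frac1{p-1}\sum_{\lambda\in\Lambda\setminus\{0\}}\lambda^{-c}\,[(X+\lambda Y)^RY^l]
\]
is an integral combination of $K$-translates of $x_l$, so it lies in $M$.
As $x_r\in M$, we may omit the term $n=r$, which occurs exactly when $A=c+p-1$.

Substitute \eqref{eq:int} in the terms with $n<r$.
If $n\neq j$, then $n-l \geq A$, so $\binom{R}{n-l}wy_n\in M$.
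If $r-n\neq e-j$, then $r-n \geq A$, so $\binom{R}{n-l}y_{r-n}=\binom{R}{r-n}y_{r-n}\in M$.
Since $\binom{R}{n-l}\binom{r-n}{i}=\binom{R}{i}\binom{R-i}{n-l}$, we are left with
\[
  \binom{R}{c}wy_j+\binom{R}{e-j}y_{e-j}+\sum_{i=0}^R\binom{R}{i}\sigma_if_{j,i}\in M,
  \qquad\sigma_i=\sum_{n<r}\binom{R-i}{n-l}.
\]
For $i<A$ we have $\sigma_i=\binom{A-i}{c}+\delta_i$.
Indeed, $S(R-i,c)-\sigma_i$ and $S(A-i,c)-\binom{A-i}{c}$ are both $1$ if $i=0$ and $A=c+p-1$, and both $0$ otherwise.
For $i \geq A$ we may, modulo $M$, replace $\sigma_i$ by any integer, and we choose $\binom{A-i}{c}$.
By Vandermonde's identity,
\[
  \binom{R}{i}\binom{A-i}{c}
  =\sum_{m=0}^c\binom{A-R}{m}\binom{R}{i}\binom{R-i}{c-m}
  =\sum_{m=0}^c\binom{e-r}{m}\binom{R}{c-m}\binom{r-j+m}{i}.
\]
Multiplied by $f_{j,i}$ and summed over $i$, this gives $\sum_{m=0}^c\binom{e-r}{m}\binom{R}{c-m}\phi_j(j-m)$.
By \eqref{eq:int}, the term $m=0$ and $\binom{R}{c}wy_j$ add up to $\binom{R}{c}(x_j-y_{r-j})$.
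Finally, $\binom{R}{c}y_{r-j}=\binom{R}{r-j}y_{r-j}\in M$.
\end{proof}

\begin{corollary}\label{cor:rel}
Put $e=a$ if $a \leq p$, and $e=2$ if $a=p+1$.
Then
\begin{align}
  rx_1+(e-r)\phi_1(0)+\tbinom{r}{e-1}y_{e-1}&\in a_p\Theta+p(r-e)\Theta+\Theta_e,\tag{R1}\label{R1}\\
  (r-1)x_2+(a-r)\phi_2(1)+\tbinom{r-1}{a-2}y_{a-2}&\in p\Theta+\Theta_{a-1},\tag{R2}\label{R2}\\
  -\tbinom{r}{2}x_2+\tbinom{a-r}{2}\phi_2(0)+(a-1-r)\tbinom{r}{a-2}y_{a-2}&\in p\Theta+\Theta_{a-1}.\tag{R3}\label{R3}
\end{align}
If $j\in\{0,1\}$ and $3 \leq a-j \leq p-1$, then
\begin{equation}\tag{R4}\label{R4}
  p^{t+1}\sum_{i=0}^2\binom{r-j}{i}\frac{f_{j,i}}{a-j-i}\in p^{t+1}\m\Theta+\frac{a_p}{p^j}\Theta+\sum_{i \geq a-j}\binom{r-j}{i}\Theta_i.
\end{equation}
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:master} and estimate the $\delta_i$ by Lemma~\ref{lem:S}.
The pair $(j,l)=(1,0)$ gives \eqref{R1}, and $(2,1)$ gives \eqref{R2}.
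The relation for $(2,0)$ minus $r$ times \eqref{R2} is \eqref{R3}, because $r\binom{r-1}{a-2}=(r-a+2)\binom{r}{a-2}$.

For \eqref{R4} take $l=j$.
The terms in $x_j$ and $y_{a-j}$ then lie in $M$, the $f_{j,i}$ with $i \geq 3$ lie in $\m\Theta$, and $\delta_i\equiv p(a-r)/(a-j-i) \bmod p^{t+2}$.
\end{proof}

\subsection{Sums of translates}

\begin{lemma}\label{lem:sum}
Let $0 \leq j \leq 2$ and $1 \leq d \leq 3$ with $d\equiv r-j \bmod (p-1)$.
Then
\[
  \frac{a_p}{p^j}\,Uy_j+\binom{r-j}{d}s_d\in p\Theta.
\]
In particular $\binom{r-j}{d}s_d\approx0$.
\end{lemma}
\begin{proof}
The first term is $[P]$ for $P=\sum_{\lambda\in\Lambda}(z-\lambda)^{r-j}$.
Modulo $p\Theta$, only the indices $i \leq 3$ count in \eqref{eq:taylor}.
The sum $\sum_{u\in\F_p}u^n$ is $-1$ if $n$ is a positive multiple of $p-1$, and $0$ for all other $n \geq 0$.
As $3<p-1$, we get $P_i(\infty)\equiv0 \bmod p$ for $i \leq 3$.
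Likewise, for $\mu$ in $\Lambda$, the coefficient $P_i(\mu)=\binom{r-j}{i}\sum_\lambda(\mu-\lambda)^{r-j-i}$ is congruent to $-\binom{r-j}{d}$ for $i=d$, and to $0$ for the other $i \leq 3$.
\end{proof}

\section{Eliminating Jordan-H\"older factors}\label{sec:elim}

We now verify the hypotheses of Proposition~\ref{prop:crit}(ii).
From here on, congruences on $r$ without a stated modulus are mod $p$.

\subsection{The vanishing of $s_1$ and $s_2$}

\begin{proposition}\label{prop:s}
We have $s_1\approx0$, or equivalently $\phi_1(0)\approx0$, if
\begin{enumerate}
  \item $4 \leq a \leq p$ and $t=0$; or $5 \leq a \leq p$ and $t=1$; or $a=p$ and $t=2$;
  \item $a=3$ and $r\not\equiv2$; or $a=p+1$ and $r\not\equiv1$.
\end{enumerate}
We have $s_2\approx0$ if
\begin{enumerate}[resume]
  \item $a \geq 5$ and $r\not\equiv a,a-1$, in which case even $\phi_2(0)\approx\phi_2(1)\approx0$;
  \item $a\in\{3,4\}$ and $r\not\equiv a-1,a-2$.
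\end{enumerate}
\end{proposition}
\begin{proof}
In (i), the terms $rx_1$ and $\binom{r}{a-1}y_{a-1}$ of \eqref{R1}, as well as its right-hand side, lie in $p^t\m\Theta$.
(For $t=2$, note that $p$ divides $r$ and $\binom{r}{p-1}$.)
Hence so does $(a-r)\phi_1(0)$.

In (iii), relations \eqref{R2} and \eqref{R3} reduce to $(a-r)\phi_2(1)\approx0$ and $\binom{a-r}{2}\phi_2(0)\approx0$.

Part (ii) is Lemma~\ref{lem:sum} for $(j,d)=(2,1)$ respectively $(1,1)$, and (iv) is that lemma for $(j,d)=(a-2,2)$.
\end{proof}

\subsection{The quotients $F_0/F_1$ and $F_1/F_2$}

\begin{proposition}\label{prop:01}
We have $F_0=F_1$ if
\begin{enumerate}
  \item $a\in\{p,p+1\}$;
  \item $4 \leq a \leq p-1$ and $t=0$; or $a=3$ and $r\equiv0$; or $5 \leq a \leq p-1$ and $t=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Modulo $F_1$, the polynomial $\phi_0$ is constant, with value $f_{0,0}\equiv-wy_0$.
We must show that this value is zero.

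In (i), let $d\in\{1,2\}$ be congruent to $r \bmod (p-1)$.
Then $\phi_0(r-d)\approx-y_d\in F_1$ by \eqref{eq:int}.

In (ii), the right-hand side of \eqref{R4} for $j=0$ lies in $p^{t+1}\m\Theta$.
(For $a=3$, note that $t=0$ and $p\mid\binom{r}{3}$.)
Hence $f_{0,0}/a\in F_1$.
\end{proof}

\begin{proposition}\label{prop:12}
We have $F_1=F_2$ if
\begin{enumerate}
  \item $5 \leq a \leq p$ and $r\not\equiv a,a-1$; or $a=4$ and $r\equiv1$;
  \item $a=3$ and $r\not\equiv2$;
  \item $a=p+1$ and $r\not\equiv0,1$.
\end{enumerate}
\end{proposition}
\begin{proof}
In all cases $\phi_1(0)\approx0$ by Proposition~\ref{prop:s}, and $\phi_1(1)\approx-wy_1$.
Modulo $F_2$ we have $\phi_1(n)\equiv f_{1,0}+(r-n)f_{1,1}$, and therefore
\[
  \phi_1(n)\equiv-n\,wy_1,\qquad f_{1,0}\equiv-r\,wy_1,\qquad f_{1,1}\equiv wy_1.
\]
In (i), we have $t=0$ and the right-hand side of \eqref{R4} for $j=1$ lies in $p\m\Theta$.
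(For $a=4$, note that $p\mid\binom{r-1}{3}$.)
So $F_2$ contains
\[
  \Big(\frac{-r}{a-1}+\frac{r-1}{a-2}\Big)wy_1=\frac{r-a+1}{(a-1)(a-2)}\,wy_1.
\]
In (ii), formula \eqref{eq:int} gives $\phi_1(r-2)\approx-y_2$, so $(r-2)wy_1\in F_2$.
In (iii), relation \eqref{R1} gives $ry_1\in F_2$.
Each time the scalar is a unit, so $y_1\in F_2$.
\end{proof}

\subsection{The submodules $F_2$ and $F_1$}

\begin{proposition}\label{prop:2}
We have $F_2=0$ if
\begin{enumerate}
  \item $5 \leq a \leq p$ and $r\equiv a-1$;
  \item $5 \leq a \leq p$ and $r\equiv a$;
  \item $a=4$ and $r\not\equiv1,2,3$;
  \item $a=3$ and $r\not\equiv0,1,2$.
\end{enumerate}
\end{proposition}
\begin{proof}
We show that $y_2\approx0$.

(i) Relation \eqref{R3} gives $\binom{r}{2}x_2\in p\Theta$, and $\binom{r}{2}$ is a unit.
Hence $y_2=(p^2/a_p)\beta x_2\in(p^3/a_p)\Theta$.

(ii) Both $r-1$ and $\binom{r-1}{a-2}$ are congruent mod $p$ to the unit $a-1$.
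So \eqref{R2} gives $x_2+y_{a-2}\in p\Theta$.
Apply Lemma~\ref{lem:gamma} with $j=2$, and use $p^3\Theta\subseteq\gamma\m\Theta$.

(iii) Relation \eqref{R2}, and relation \eqref{R3} divided by $3-r$, give
\[
  2(r-4)\phi_2(1)\approx(r-1)(r-2)y_2\quad\text{and}\quad(r-4)\phi_2(0)\approx r(r-1)y_2.
\]
Their difference is $(r-4)s_2\approx2(r-1)y_2$, and $s_2\approx0$ by Proposition~\ref{prop:s}(iv).

(iv) Relation \eqref{R1} gives $\binom{r}{2}y_2\approx(r-3)\phi_1(0)$, and $\phi_1(0)\approx0$ by Proposition~\ref{prop:s}(ii).
\end{proof}

\begin{proposition}\label{prop:1}
We have $F_1=0$ if $a=4$ and $t \geq 1$, or if $5 \leq a \leq p-1$ and $t \geq 2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:2}, $F_2=0$.
Both $r$ and $\binom{r}{a-1}$ are congruent mod $p^t$ to the unit $a$, and $a_p\Theta+\Theta_a\subseteq\gamma\Theta$ with $\gamma$ as in Lemma~\ref{lem:gamma}.
So \eqref{R1} gives $x_1+y_{a-1}\in p^t\Theta+\gamma\Theta$.
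In both cases $v(\gamma)<t+1$, whence $p(x_1+y_{a-1})\in\gamma\m\Theta$.
Lemma~\ref{lem:gamma} with $j=1$ yields $y_1\approx0$.
\end{proof}

\subsection{The remaining factor}\label{sec:table}

For each irreducible case of Theorem~\ref{thm:main}, the table gives $j$ and $b$ together with the propositions that establish the hypotheses of Proposition~\ref{prop:crit}(ii).
A dash stands for $F_0=\Tb$, $F_3=0$ or $s_0\approx0$, which always hold.

\begin{center}\small
\begin{tabular}{ll|cc|lll}
$a$ & $r$ & $j$ & $b$ & $F_j=\Tb$ & $F_{j+1}=0$ & $s_j\approx0$\\\hline
$3$ & $r\not\equiv0,1,2$ & $0$ & $3$ & -- & \ref{prop:12}(ii), \ref{prop:2}(iv) & --\\
$3$ & $r\equiv0$ & $2$ & $p-2$ & \ref{prop:01}, \ref{prop:12}(ii) & -- & \ref{prop:s}(iv)\\
$4$ & $r\not\equiv1,2,3,4$ & $1$ & $2$ & \ref{prop:01} & \ref{prop:2}(iii) & \ref{prop:s}(i)\\
$4$ & $r\equiv1$ & $2$ & $p-1$ & \ref{prop:01}, \ref{prop:12}(i) & -- & \ref{prop:s}(iv)\\
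$4$ & $r\equiv4$ & $0$ & $4$ & -- & \ref{prop:1} & --\\
$5,\ldots,p$ & $r\not\equiv a,a-1$ & $2$ & $a-4$ & \ref{prop:01}, \ref{prop:12}(i) & -- & \ref{prop:s}(iii)\\
$5,\ldots,p$ & $r\equiv a-1$ & $1$ & $a-2$ & \ref{prop:01} & \ref{prop:2}(i) & \ref{prop:s}(i)\\
$5,\ldots,p-1$ & $t=1$ & $1$ & $a-2$ & \ref{prop:01} & \ref{prop:2}(ii) & \ref{prop:s}(i)\\
$5,\ldots,p-1$ & $t \geq 2$ & $0$ & $a$ & -- & \ref{prop:1} & --\\
$p$ & $t=1,2$ & $1$ & $p-2$ & \ref{prop:01} & \ref{prop:2}(ii) & \ref{prop:s}(i)\\
$p+1$ & $r\not\equiv0,1$ & $2$ & $p-3$ & \ref{prop:01}, \ref{prop:12}(iii) & -- & \ref{prop:s}(iii)
\end{tabular}
\end{center}

Except in the second and fourth rows, $b=a-2j$, so the exponent $b+1+j(p+1)$ equals $a+1+j(p-1)$.
In those two rows it equals $3p+1$ and $3p+2$, whose products with $p$ are $p+3$ and $2p+3$ mod $(p^2-1)$.
These are the exponents of Theorem~\ref{thm:main}.

The value $b=1$ occurs only in the sixth row, for $a=5$.
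Thus Theorem~\ref{thm:main} is proved apart from this case and the case $a=p$, $t \geq 3$.

\section{Separating Reducible and Irreducible cases}\label{sec:sep}

In the two remaining cases we have to compute the action of $U$.

\begin{theorem}
If $a=5$ and $r\not\equiv4,5$, then $\Vb\cong\ind(\omega_2^{2p+4})$.
\end{theorem}
\begin{proof}
By Section~\ref{sec:table} and Proposition~\ref{prop:crit}(ii), it suffices to show that $Uy_2\approx0$.
Put $B=\binom{r-2}{3}$ and $C=\binom{r-3}{2}$.

In $\Tb$ the polynomial $\phi_2$ has degree at most $2$.
Its values at $0,1,2$ are $0,0,-wy_2$, by Proposition~\ref{prop:s}(iii) and Lemma~\ref{lem:values}.
Hence $\phi_2(n)\approx-\binom{n}{2}wy_2$, and \eqref{eq:int} gives
\[
  x_3=wx_{r-3}\approx w\phi_2(r-3)\approx-Cy_2.
\]
Lemma~\ref{lem:sum} for $(j,d)=(2,3)$, multiplied by $p^2$, says that $U\big(a_py_2+(Bp^5/a_p)x_3\big)\in p^3\Theta$.
Therefore
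\[
  \gamma'\,Uy_2\in p^3\Theta+\frac{Bp^5}{a_p}\m\Theta,\qquad\text{where }\gamma'=a_p-\frac{BCp^5}{a_p}.
\]
If $p\mid B$, then $v(\gamma')=v(a_p)<3<v(Bp^5/a_p)$.
If $p\nmid B$, then $p\nmid C$, and $v(\gamma')=\min\{v(a_p),5-v(a_p)\}$, using \eqref{H} when $v(a_p)=5/2$.
Either way the right-hand side lies in $\gamma'\m\Theta$.
\end{proof}

\begin{theorem}
If $a=p$ and $t \geq 3$, then $\Vb\cong\unr(\sqrt{-1})\omega\oplus\unr(-\sqrt{-1})\omega$.
\end{theorem}
\begin{proof}
We compare, modulo $p^3\Theta$, the expansions \eqref{eq:taylor} of the following two elements of $\Sym^r$:
\[
  P=\sum_{\lambda\in\Lambda}(z-\lambda)^r\qquad\text{and}\qquad
  Q=\sum_{\lambda\in\Lambda}(z-\lambda)^p=pz^p+p(p-1)z.
\]
The $y_i$ with $i \geq 6$ can be ignored.
\begin{itemize}
  \item At a point $\mu\neq\lambda$ of $\Lambda$, the summands $(z-\lambda)^r$ and $(z-\lambda)^p$ contribute equally.
  Indeed $(\mu-\lambda)^{r-p}\equiv1 \bmod p^3$, and $\big(\binom{r}{i}-\binom{p}{i}\big)y_i\in p^3\Theta$ because $y_i\in i!\,\Theta$.
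  \item At $\mu=\lambda$, they contribute $0$ and $\kappa_\lambda y_p$ respectively.
  \item At $\infty$, the polynomial $Q$ contributes $0$, and $P$ contributes $py_0+(p-1)\binom{r}{p-1}y_{p-1}$, where $\binom{r}{p-1}\equiv p \bmod p^3$.
\end{itemize}
Since $[P]=U\beta x_0$ and $\sum_\lambda\kappa_\lambda y_p=U\beta y_p$, we obtain
\[
  U\beta(x_0+y_p)\equiv p(x_p+y_0)+p(p-1)(x_1+y_{p-1}) \mod p^3\Theta.
\]
The first term on the right can be dropped, since \eqref{eq:int} gives $x_p\equiv\phi_1(p)\equiv\phi_1(r)\equiv-y_0 \bmod p^2\Theta$.
Apply Lemma~\ref{lem:gamma} with $j=0$ on the left and $j=1$ on the right, and cancel $\gamma$.
The result is $Uy_0\approx-\beta y_1$.
As $s_1\approx-x_p\approx y_0$ and $U\beta y_1=s_1$, it follows that
\[
  s_1\approx y_0,\qquad Us_1\approx-\beta y_1,\qquad U^2s_1\approx-s_1.
\]

By Proposition~\ref{prop:2}(ii) we have $F_2=0$, so the first two relations show that $s_1$ generates $\Tb$.
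Restricting the map of Proposition~\ref{prop:crit}(i) for $j=1$ to $V_{p-2}\otimes\D$, we get a surjection
\[
  \ind_{KZ}^G(V_{p-2}\otimes\D)\to\Tb,\qquad[1,X^{p-2}]\mapsto s_1.
\]
By the third relation it kills the image of $T^2+1$, and Fact~\ref{fact:LL}(ii) applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
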